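# D-shaped Quivers and Twisted Conformal Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the AGT correspondence for the superconformal quiver gauge theories of shapes $D_n$ and $\widehat D_n$ with gauge groups $U(r)$ and $U(2r)$, for all $n$ and $r$. Their instanton partition functions equal an explicit abelian factor times a conformal block of $W(\mathfrak{sl}_{2r})$, with $n$ semi-degenerate fields and two or four twist fields for the outer automorphism.

## 1. Introduction

Superconformal quiver gauge theories with unitary gauge groups have the shape of a finite or affine ADE Dynkin diagram (see [NP]). Their instanton partition functions [N] are sums over tuples of Young diagrams.

Set $\epsilon=\epsilon_1+\epsilon_2$ and $\hbar=-\epsilon_1\epsilon_2$. Given $a=(a_1,\dots,a_N)$, an **$a$-partition** is an $N$-tuple $\lambda=(\lambda^1,\dots,\lambda^N)$ of Young diagrams. We identify the box $(i,j)\in\lambda^k$ with its weight $a_k+(i-1)\epsilon_1+(j-1)\epsilon_2$, and write:
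$$Y_\lambda(x)=\prod_{k}(x-a_k)\prod_{s\in\lambda}S(x-s),\qquad S(x)=\frac{(x-\epsilon_1)(x-\epsilon_2)}{x(x-\epsilon)}=S(\epsilon-x).\tag{1.1}$$
If $\lambda'$ is an $a'$-partition, the Nekrasov factor is:
$$\mathsf N(\lambda',\lambda)=\prod_{s'\in\lambda'}\prod_k(s'-a_k)\prod_{s\in\lambda}\prod_l(s+\epsilon-a'_l)\prod_{s'\in\lambda',\,s\in\lambda}S(s'-s).\tag{1.2}$$
This is a polynomial. Up to a sign that can be absorbed in the couplings, it is the Euler class of the Ext bundle at a pair of torus fixed framed sheaves. We abbreviate $\mathsf N_\lambda=\mathsf N(\lambda,\lambda)$.

Fix $r\ge1$. Let $b,b',c,c'$ be $r$-tuples and $a^2,a^3,\dots$ be $2r$-tuples of independent variables, and put $a^1=(b,b')$. Below, $\lambda_j$ runs over $a^j$-partitions and $\lambda_1=(\kappa,\nu)$. For $n\geq 2$, the $D_n$ quiver with ranks $(r,r,2r,\dots,2r)$ and $2r$ flavors at the end of its tail has partition function:
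$$Z_{D_n}=\sum\frac{q_0^{|\kappa|}q_1^{|\nu|}}{\mathsf N_\kappa\mathsf N_\nu}\prod_{j=2}^{n-1}\frac{q_j^{|\lambda_j|}}{\mathsf N_{\lambda_j}}\prod_{j=1}^{n-1}\mathsf N(\lambda_j,\lambda_{j+1}),\qquad\lambda_n=\varnothing.\tag{1.3}$$
For the $\widehat D_n$ quiver, $n\ge4$, we instead take $a^{n-1}=(c,c')$ and $\lambda_{n-1}=(\kappa',\nu')$:
$$Z_{\widehat D_n}=\sum\frac{q_0^{|\kappa|}q_1^{|\nu|}q_{n-1}^{|\nu'|}q_n^{|\kappa'|}}{\mathsf N_\kappa\mathsf N_\nu\mathsf N_{\nu'}\mathsf N_{\kappa'}}\prod_{j=2}^{n-2}\frac{q_j^{|\lambda_j|}}{\mathsf N_{\lambda_j}}\prod_{j=1}^{n-2}\mathsf N(\lambda_j,\lambda_{j+1}).\tag{1.4}$$
Both quivers are trees, so the bifundamental masses have been absorbed in the $a^j$.

The conjecture of Alday–Gaiotto–Tachikawa and Wyllard ([AGT], [W]) equates the partition function of a theory of class $\mathcal S$ with a $W$-algebra conformal block on the corresponding punctured curve. For linear and cyclic quivers this is known, see [AFLT], [FL], [Ne2], [FOS].

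Chacaltana, Distler and Tachikawa [CDT], following Kapustin's brane construction [K], placed the $D$-shaped quivers in the *twisted* class $\mathcal S$ of type $A_{2r-1}$. The curve is a sphere with $n$ simple punctures, together with either four minimal twisted punctures, or two of these and one full puncture. The AGT conjecture therefore predicts that (1.3) and (1.4) are conformal blocks with twist fields. To our knowledge, this has not been proved.

The blocks in question are constructed in Section 3, and have the form:
$$\mathcal F_{D_n}=B^\circ\, V_1(w_1)\cdots V_n(w_n)|0\rangle,\qquad\mathcal F_{\widehat D_n}=B^\circ\, V_1(w_1)\cdots V_n(w_n)\,p^d\,\bar B^\circ.\tag{1.5}$$
Here the $V_j$ are semi-degenerate vertex operators of $W(\mathfrak{sl}_{2r})$, and $d$ is the degree operator. Each of $B^\circ$ and $\bar B^\circ$ is a three-point block with two minimal twist fields. The $w_j$ are coordinates on the double cover of the sphere, which is $\mathbb P^1$ or $\mathbb C^*/p^{2\mathbb Z}$.

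The operator $V_j$ maps momentum $a^j$ to momentum $a^{j-1}$. Writing $\mathrm{op}$ for the reversal of a tuple, the momenta next to the twist fields are $a^0=(b,(b+\epsilon)^{\rm op})$ and, in the affine case, $a^n=(c,(c-\epsilon)^{\rm op})$. With $N=2r$, set:
$$\alpha_j=\sum_k(a^{j-1}_k-a^j_k),\qquad\beta_j=N\epsilon-\alpha_j,\qquad\gamma_m=-\frac{N\epsilon}{2}\big(1+(-1)^m\big).$$

**Theorem 1.6.** *For both quivers we have $Z=U\cdot\mathcal F$ as formal power series, where:*
$$q_0=w_1w_2,\qquad q_j=\frac{w_{j+1}}{w_j}\quad(0<j<n),\qquad q_n=\frac{p^2}{w_{n-1}w_n}.\tag{1.7}$$
*If $\xi_m=\gamma_m+\sum_j\alpha_jw_j^m$ and $\zeta_m=\gamma_m+\sum_j\beta_j(p/w_j)^m$, the abelian factor is:*
$$U=\prod_{m\ge1}\frac{1}{\sqrt{1-p^{2m}}}\exp\left[\frac1{Nm\hbar}\left(\frac{\xi_m^2+2p^m\xi_m\zeta_m+\zeta_m^2}{2(1-p^{2m})}-\gamma_m^2+\sum_{i<j}\beta_i\alpha_j\frac{w_j^m}{w_i^m}\right)\right].\tag{1.8}$$
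*For $D_n$ one sets $p=0$, so that:*
$$U=\prod_{i<j}\Big(1-\frac{w_j}{w_i}\Big)^{-\frac{\beta_i\alpha_j}{N\hbar}}(1-w_iw_j)^{-\frac{\alpha_i\alpha_j}{N\hbar}}\prod_j(1-w_j^2)^{\frac{\alpha_j\beta_j}{2N\hbar}}.$$

The new ingredient is Theorem 3.6, which evaluates the block with two twist fields and one semi-degenerate field in the fixed point basis. The answer is a product, and it turns a $U(2r)$ vector multiplet into a $U(r)\times U(r)$ one. To prove it, we show that the twist fields fuse into a degenerate irreducible module. The vertex operator into this module has two free field presentations, and their triangularity properties together leave a single term.

The closest earlier work is [BFMZ], which builds five-dimensional $D$-type partition functions from a web of Ding–Iohara–Miki intertwiners and a reflection state. Like that state, our $B^\circ$ comes from the canonical pairing of two Fock modules. The quiver $W$-algebras of [KP] give another description, by an algebra of the Dynkin type of the quiver. Neither of these is a block of $W(\mathfrak{sl}_{2r})$ on the curve of [CDT]. Blocks with twist fields were compared with $SO/Sp$ instanton sums, to low order, in [HKS].

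Section 2 and its proofs in Section 4 concern the known linear case. We include them because we need precise triangularity and normalization statements. The operator with Nekrasov matrix coefficients is recognized as an intertwiner through a residue computation and a uniqueness statement, as in [Ne1] (see [CO] for rank one). A Gauss factorization of $W$-currents appears in [Ne2].

## 2. $W$-algebras and vertex operators

**2.1.** We work over the field of rational functions in all the parameters. Consider $N$ bosons:
$$J^k(y)=\sum_{m\in\mathbb Z}J^k_my^{-m},\qquad[J^k_m,J^l_{m'}]=\hbar m\,\delta_{kl}\,\delta_{m+m',0},\qquad J_m=\sum_kJ^k_m.$$
The **Fock module** $M(a)=M(a_1)\otimes\dots\otimes M(a_N)$ is generated by a vector $|0\rangle$ which is killed by the positive modes, and $J^k_0$ acts by $a_k$. It is graded by $\deg J^k_{-m}=m$. With $\theta=\epsilon y\partial_y$, the **Miura operator** is:
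$$\mathcal D=(\theta-J^1(y))\cdots(\theta-J^N(y))=\sum_{m\in\mathbb Z}y^mW_m(\theta).\tag{2.1}$$
The coefficients of the polynomial $W_m(x)$ are operators of degree $m$. They are the modes of the generating currents of $W(\mathfrak{gl}_N)$ in the coordinate $\log y$.

A **module** will mean a graded subquotient of some $M(a)$ with respect to these operators. Modules can be tensored, using $\mathcal D=\mathcal D_{\rm I}\mathcal D_{\rm II}$. We write $d_{\rm I}$, $d_{\rm II}$ for the degrees in the two factors, and $\widehat M$ for the degree completion of $M$.

If $N=2$ and $\varphi=J^1-J^2$, then (2.1) is expressed through the $J_m$ and:
$$\ell_m=\sum_k:\!\varphi_k\varphi_{m-k}\!:+\,2\epsilon m\varphi_m.\tag{2.2}$$
Up to a constant shift of $\ell_0$, the $\ell_m/4\hbar$ are Virasoro generators, with a highest weight that is even in $a_1-a_2$.

Call $a$ **generic** if $a_k-a_l\notin\mathbb Z\epsilon_1+\mathbb Z\epsilon_2$ for $k\ne l$. A generic Virasoro Fock module is a Verma module, so adjacent factors of $M(a)$ can then be exchanged. For generic $a$ and any permutation $\pi$, this gives isomorphisms of modules:
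$$R:M(a)\xrightarrow{\ \sim\ }M(\pi a),\qquad R|0\rangle=|0\rangle.\tag{2.3}$$
These are the $R$-matrices of [MO].

**2.2.** On any module there is a unique factorization:
$$\mathcal D=T^+\,Y(\theta)\,T^-,\qquad T^+=1+y\,e(\theta)+\dots,\qquad T^-=1+y^{-1}f(\theta)+\dots\tag{2.4}$$
where the coefficient of each $y^m$ is an operator of degree $m$, rational in $\theta$. Indeed, (2.4) is block Gaussian elimination for the matrix $\big(W_{i-j}(x+j\epsilon)\big)_{i,j\ge0}$, which is $x^N(1+O(1/x))$. In particular $T^\pm=1+O(1/x)$, and all three factors are compatible with submodules, quotients and isomorphisms.

**Proposition 2.5.** *On $M_{\rm I}\otimes M_{\rm II}$, the operator $Y(x)$ preserves the subspaces $\{d_{\rm I}\le m\}$. On the associated graded space it acts by $Y_{\rm I}(x)\otimes Y_{\rm II}(x)$.*

**Proof.** The operator $T^-_{\rm I}T^+_{\rm II}$ preserves this filtration and induces $T^+_{\rm II}$ on the associated graded space. Hence its Gauss factors $P^+,P^0,P^-$ preserve the filtration, and $P^0$ induces the identity. Since
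$$\mathcal D=T_{\rm I}^+Y_{\rm I}\,P^+P^0P^-\,Y_{\rm II}T^-_{\rm II},$$
uniqueness gives $Y=Y_{\rm I}P^0Y_{\rm II}$. $\square$

For $N=1$, the Schur complement formula shows that $Y(x)^{-1}$ is the $(0,0)$ entry of $(x-\mathcal L)^{-1}$, where $\mathcal L=(J_{i-j}+i\epsilon\delta_{ij})_{i,j\ge0}$. We use the following result, in the conventions of [MM, §2.2].

**Theorem 2.6** (Nazarov–Sklyanin [NS]). *The $(0,0)$ entry of $(x-\mathcal L)^{-1}$ is diagonal in the basis of Jack functions, with eigenvalues $Y_\lambda(x)^{-1}$.*

Thus, for every $a$, the operator $Y(x)$ is triangular in the basis of tensor products of Jack functions, with diagonal entries $Y_\lambda(x)$. Every module inherits an invariant flag, and we call the multiset of its diagonal entries the **spectrum**. We call a module **tame** if its degree $0$ part is one-dimensional and its spectrum in positive degrees contains no polynomial.

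For generic $a$, the function $Y_\lambda$ has simple zeros at the addable boxes $s$ of $\lambda$, simple poles at $t+\epsilon$ for the removable boxes $t$, and no other zeros or poles. So the $Y_\lambda$ are pairwise distinct, and $M(a)$ is tame.

**Proposition 2.7.** *In a tame module, no nonzero vector of positive degree is killed by all $W_m$ with $m<0$. Every vector of positive degree lies in the span of the images of the $W_m$ with $m>0$. In particular, tame modules are irreducible.*

**Proof.** If $W_mv=0$ for all $m<0$, then (2.4) gives $T^-v=v$ and $Y(x)v=W_0(x)v$. At the first step of the flag which contains $v$, the diagonal entry is therefore a polynomial. This proves the first claim. The same argument for covectors proves the second. $\square$

**2.3.** Pair $M(a)$ with $M(a^{\rm op})$ so that $\langle0,0\rangle=1$ and $J^k_m$ is adjoint to $J^{N+1-k}_{-m}$. Extend adjunction to an anti-automorphism $\dagger$ with $y^\dagger=y^{-1}$ and $\theta^\dagger=\theta$. It preserves $\mathcal D$, and therefore also $Y$.

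Adding a constant to all the $a_k$ only shifts $\theta$. We identify the corresponding Fock modules as graded spaces.

For an addable box $s$ of $\lambda$, define the nonzero scalars:
$$E_{\lambda,s}=\operatorname*{Res}_{x=s}\frac1{Y_\lambda(x)},\qquad F_{\lambda,s}=\frac\hbar\epsilon\,Y_\lambda(s+\epsilon)=-\operatorname*{Res}_{x=s}Y_{\lambda+s}(x+\epsilon).\tag{2.8}$$
The next statement is proved in Section 4.

**Proposition 2.9.** *For generic $a$, there is a unique basis $|\lambda\rangle$ of $M(a)$ such that $|\varnothing\rangle=|0\rangle$ and:*
$$Y(x)|\lambda\rangle=Y_\lambda(x)|\lambda\rangle,\qquad J_{-1}|\lambda\rangle=\sum_sE_{\lambda,s}|\lambda+s\rangle,\qquad J_1|\lambda\rangle=\sum_tF_{\lambda-t,t}|\lambda-t\rangle.\tag{2.10}$$
*It is preserved by the isomorphisms (2.3), and satisfies:*
$$\langle\lambda,\mu\rangle=\delta_{\lambda\mu}\mathsf N_\lambda.\tag{2.11}$$
*Moreover, in $M(b,b')=M(b)\otimes M(b')$ we have:*
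$$|\kappa,\nu\rangle=\mathsf N(\kappa,\nu)\,|\kappa\rangle\otimes|\nu\rangle+\big(\text{terms with }d_{\rm I}<|\kappa|\big).\tag{2.12}$$

**2.4.** We describe semi-degenerate fields by their commutation relations with the currents, as is done in [Ne2] and [FOS] for deformed $W$-algebras.

**Definition 2.13.** A **vertex operator** is a linear map $\Phi:M\to\widehat{M'}$, whose vacuum matrix coefficient is $1$, such that:
$$\mathcal D\,(1-y)\,\Phi=\Phi\,(1-y)\,\mathcal D\tag{2.14}$$
holds coefficient by coefficient in $y$.

Every module is a product $H\otimes M^\circ$, where $H$ is the Fock space of the $J_m$ and $M^\circ$ is a $W(\mathfrak{sl}_N)$-module. Let $a,a'$ be the momenta of $M,M'$, and put $\alpha=\sum_k(a'_k-a_k)$ and $\beta=N\epsilon-\alpha$. The coefficient of $\theta^{N-1}$ in (2.14) says that $[J_m,\Phi]=\alpha\Phi$ and $[J_{-m},\Phi]=-\beta\Phi$ for $m>0$. Therefore:
$$\Phi=\exp\Big(\sum_{m>0}\frac{\alpha J_{-m}}{Nm\hbar}\Big)\exp\Big(\sum_{m>0}\frac{\beta J_m}{Nm\hbar}\Big)\otimes V.\tag{2.15}$$
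The factor $V$ is the **semi-degenerate vertex operator** of $W(\mathfrak{sl}_N)$, and we set $V(w)=w^dVw^{-d}$.

**Proposition 2.16.** *There is at most one vertex operator between two tame modules.*

**Proof.** The difference $\Psi$ of two of them satisfies:
$$W_m(x)\Psi-W_{m-1}(x+\epsilon)\Psi=\Psi W_m(x)-\Psi W_{m-1}(x).$$
Suppose that the block $\Psi_{ij}:M_j\to M'_i$ is nonzero, with $i+j$ minimal. Then $i+j>0$. If $j>0$, the relations with $m\ge1$ show that $\Psi_{ij}$ kills the images of all $W_m$ with $m>0$. If $j=0$, the relations with $m\le0$ show that its image is killed by all $W_m$ with $m<0$. Both contradict Proposition 2.7. $\square$

**Proposition 2.17.** *Let $\Gamma_\mp=\exp\big(\epsilon\sum_{m>0}J_{\pm m}/m\hbar\big)$, regarded as maps $\Gamma_-:M(b)\to M(b)$ and $\Gamma_+:M(b)\to\widehat M(b+\epsilon)$. If $\Phi$ is a vertex operator, then so are $\Gamma_-\otimes\Phi$ and $\Phi\otimes\Gamma_+$.*

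**Proof.** By adding one boson at a time, we may assume that $b$ has a single entry. Both operators then satisfy $(1-y)\big(J(y)\Gamma-\Gamma J(y)\big)=-\epsilon y\Gamma$, which is (2.14) for $N=1$. The matrix coefficients of $\mathcal D\Gamma_-$ and of $\Gamma_+\mathcal D$ are Laurent polynomials in $y$. This justifies the following products of formal series:
$$(\mathcal D_{\rm I}\Gamma_-)\big(\mathcal D_{\rm II}(1-y)\Phi\big)=(\mathcal D_{\rm I}\Gamma_-)(1-y)(\Phi\mathcal D_{\rm II})=\big(\Gamma_-(1-y)\mathcal D_{\rm I}\big)(\Phi\mathcal D_{\rm II}),$$
$$(\mathcal D_{\rm I}\Phi)\big(\mathcal D_{\rm II}(1-y)\Gamma_+\big)=(\mathcal D_{\rm I}\Phi)(1-y)(\Gamma_+\mathcal D_{\rm II})=\big(\Phi(1-y)\mathcal D_{\rm I}\big)(\Gamma_+\mathcal D_{\rm II}).\qquad\square$$

In particular $\Gamma_-$ is a vertex operator, so (2.14) says that $\Phi\Gamma_-^{-1}$ commutes with $\mathcal D(1-y)$. Thus the Miura currents have only a simple pole at the insertion point, as they do at the exponential of a single boson. This is the usual semi-degeneracy condition.

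Applying $\dagger$ to (2.14) and multiplying by $-y$ on the right shows that $\Phi^\dagger$ is also a vertex operator, from momentum $(a'-\epsilon)^{\rm op}$ to momentum $a^{\rm op}$.

The following is the AGT relation for linear quivers ([AFLT], [FL]). We prove it in our conventions in Section 4.

**Proposition 2.18.** *If the tuple $(a,a')$ is generic, the vertex operator $M(a)\to\widehat M(a')$ exists and is given by:*
$$\Phi|\lambda\rangle=\sum_{\lambda'}\frac{\mathsf N(\lambda',\lambda)}{\mathsf N_{\lambda'}}|\lambda'\rangle.\tag{2.19}$$

## 3. Twist fields and the Main Theorem

**3.1.** Let $N=2r$ and $\bar k=N+1-k$. The automorphism $\sigma:J^k\mapsto-J^{\bar k}$ takes $\mathcal D$ to its formal adjoint as a differential operator. So it preserves $W(\mathfrak{gl}_N)$, and acts on $W(\mathfrak{sl}_N)$ as the diagram automorphism.

Consider the double cover $y\mapsto y+y^{-1}$ of the sphere. At the branch points $y=\pm1$ we use the coordinate $t=\log(\pm y)$, in which the deck transformation is $t\mapsto-t$. The $\sigma$-twisted Fock module that we need is generated by a vector $\tau$, with:
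$$J^k(t)=\sum_{m\in\mathbb Z}j^k_mt^{-m-1},\qquad J^{\bar k}(t)=J^k(-t),\qquad j^k_m\tau=0\ \ (m>0),\qquad j_0^k\tau=\frac\epsilon2\tau\tag{3.1}$$
for $k\le r$, where $[j^k_m,j^l_{m'}]=\hbar m\,\delta_{kl}\,\delta_{m+m',0}$.

The **minimal twist field** is $\tau$, regarded as the highest weight vector of the twisted $W$-module that it generates. Adding the background charge $\epsilon(N+1-2k)/2$ to $j^k_0$ gives its momentum $\epsilon(r,r-1,\dots,1)$. This is the momentum attached to the principal $\mathfrak{sl}_2\subset\mathfrak{so}_{2r+1}$, which labels the minimal twisted puncture $[2r+1]$ in [CDT].

**3.2.** Place $M(a)$ at the image of $y=0,\infty$, and place the module (3.1) at $y=\pm1$. A twisted conformal block for the bosons (see [FS]) is a functional on the tensor product which satisfies the residue theorem for the forms $g(y)J^k(y)\,dy/y$. Here $g$ is any function regular outside $\{0,\pm1,\infty\}$, and $J^k(y)=J^{\bar k}(1/y)$. Such a functional restricts to a block for the subalgebra $W(\mathfrak{gl}_N)$.

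The module (3.1) is induced from the functions regular at $t=0$. So a block is the same thing as its value $B^{\rm tw}$ on $M(a)\otimes\tau\otimes\tau$, subject to the conditions for $g=y^m$:
$$B^{\rm tw}\circ(J^k_m-J^{\bar k}_{-m})=\delta_m\,B^{\rm tw},\qquad\delta_m=-\frac\epsilon2\big(1+(-1)^m\big),\qquad k\le r,\ m\in\mathbb Z.\tag{3.2}$$
The case $m=0$ forces $a$ to have the form $a^0=(b,(b+\epsilon)^{\rm op})$. The other cases have the unique normalized solution $B^{\rm tw}(u\otimes v)=\langle C^{1/2}u,C^{-1/2}v\rangle$, with $C$ as below. It is convenient to work with:
$$B(u\otimes v)=\langle Cu,v\rangle,\qquad C=\exp\Big(-\epsilon\sum_{m>0}\frac{J_{2m}}{m\hbar}\Big),\tag{3.3}$$
where $u\in M(b)$ and $v\in M((b+\epsilon)^{\rm op})$. The functionals $B$ and $B^{\rm tw}$ differ by $C^{1/2}\otimes C^{1/2}$, which acts only on the factor $H$ of $M(a^0)$. Since $B\circ(J_{-m}-J_m)=\gamma_mB$ for $m>0$, we have:
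$$B=\langle0|\exp\Big(\sum_{m>0}\frac{J_m^2/2+\gamma_mJ_m}{Nm\hbar}\Big)\otimes B^\circ,\tag{3.4}$$
where $B^\circ$ is the $W(\mathfrak{sl}_N)$ part of $B^{\rm tw}$. This is the block which appears in (1.5).

**Proposition 3.5.** *The functional $B$ factors through a tame quotient $L$ of $M(a^0)$.*

**Proof.** Suppose first that $r=1$. As $\varphi_0=-\epsilon$, the vector $\chi=\varphi_{-1}|0\rangle$ is killed by $J_m$ and $\ell_m$ for all $m>0$. We claim that $B$ vanishes on the submodule $K$ generated by $\chi$.

By (3.2), we have $B\varphi_{-k}=B(2\delta_k-\varphi_k)$ for all $k$. Use this to eliminate the creation operators from (2.2). For $m>0$, and modulo scalar multiples of $B$, we obtain:
$$B\ell_m\equiv B\Big(Q+4\sum_{k>m}\delta_{k-m}\varphi_k\Big),\qquad B\ell_{-m}\equiv B\Big(Q+4\sum_{k>0}\delta_{k+m}\varphi_k-4\sum_{0<k\le m}\delta_{m-k}\varphi_k\Big),$$
where
$$Q=\sum_{0\le k\le m}\varphi_k\varphi_{m-k}-2\sum_{k>0}\varphi_k\varphi_{k+m}+2\epsilon m\varphi_m.$$
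The two expressions agree, because $\delta_k$ depends only on the parity of $k$. Thus $B(\ell_{-m}-\ell_m)$ is a multiple of $B$, and so is $B(J_{-m}-J_m)$. Since $B(\chi)=0$, the claim follows by induction on the degree.

Next we determine the polynomials in the spectrum of $M(b,b+\epsilon)$, still for $r=1$. Record the point $b+i\epsilon_1+j\epsilon_2$ by the monomial $t_1^it_2^j$. The divisor of $Y_\lambda$ is then
$$1+t_1t_2-(1-t_1)(1-t_2)X,$$
where $X$ is the sum of the boxes of $\lambda$. If $Y_\lambda$ is a polynomial, this divisor is a sum of two monomials. Setting $t_1=1$, and separately $t_2=1$, shows that it equals $1+t_1t_2$ or $t_1+t_2$. Hence $\lambda=(\varnothing,\varnothing)$ or $(\square,\varnothing)$. The second of these occurs in $K$, because $Y(x)\chi=W_0(x)\chi$ is polynomial in $x$.

Now let $r$ be arbitrary. The functional $B$ is the tensor product of the rank one functionals on the pairs of factors $(k,\bar k)$. So it kills the submodule:
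$$K_r=M(b_1,\dots,b_{r-1})\otimes K\otimes M(b_{r-1}+\epsilon,\dots,b_1+\epsilon).$$
By (2.11), $B$ is unchanged when we permute the $b_i$ in both halves using (2.3). Moving $b_i$ to the middle, we obtain submodules $K_i\subset\ker B$ for all $i$.

The $b_i$ are independent. So $Y_\lambda$ is a polynomial exactly when $(\lambda^i,\lambda^{\bar i})=(\square,\varnothing)$ for $i$ in some set $I$, and all other diagrams are empty. Each of these polynomials occurs once in the spectrum of $M(a^0)$. By Proposition 2.5, it occurs in $K_i$ whenever $i\in I$. Therefore $L=M(a^0)/\sum_iK_i$ is tame. $\square$

**3.3.** We can now compute the block which produces the fork of the quiver.

**Theorem 3.6.** *There is a unique vertex operator $\Phi:M(b,b')\to\widehat L$, and:*
$$B\,z^d\,\Phi\,|\kappa,\nu\rangle=z^{2|\kappa|}\,\mathsf N(\kappa,\nu)\,\mathsf N(\nu,\kappa)=z^{2|\kappa|}\frac{\mathsf N_{(\kappa,\nu)}}{\mathsf N_\kappa\mathsf N_\nu}.\tag{3.7}$$

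**Proof.** Proposition 2.18 provides rank $r$ vertex operators $\Phi':M(b')\to\widehat M((b+\epsilon)^{\rm op})$ and $\Phi'':M(b')\to\widehat M(b)$. Let $R$ be the isomorphism $M(b,b')\to M(b')\otimes M(b^{\rm op})$. By Proposition 2.17, both of:
$$\Gamma_-\otimes\Phi'\qquad\text{and}\qquad(\Phi''\otimes\Gamma_+)\circ R\tag{3.8}$$
are vertex operators $M(b,b')\to\widehat M(a^0)$. They are different, but by Propositions 2.16 and 3.5 they induce the same operator $\Phi$ into $\widehat L$. So for each $m$, we may compute the coefficient of $z^m$ in (3.7) with whichever one we prefer.

Since $C$ does not raise degrees, $B$ vanishes on all vectors with $d_{\rm I}<d_{\rm II}$. There are three cases.

* Let $m>2|\kappa|$, and use the first operator. By (2.12), and because $\Gamma_-$ does not raise degrees, the image of $|\kappa,\nu\rangle$ has $d_{\rm I}\le|\kappa|<m/2$. The coefficient is zero.

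* Let $m<2|\kappa|$, and use the second operator. By (2.12) applied to $M(b')\otimes M(b^{\rm op})$, the vector $R|\kappa,\nu\rangle$ has $d_{\rm II}\ge|\kappa|$. As $\Gamma_+$ does not lower degrees, the image has $d_{\rm II}\ge|\kappa|>m/2$. The coefficient is again zero.

* Let $m=2|\kappa|$, and use the first operator. Only the bidegree $(|\kappa|,|\kappa|)$ contributes. It comes from the leading term of (2.12) and the constant terms of $\Gamma_-$ and $C$.

In the last case, the coefficient is therefore:
$$\mathsf N(\kappa,\nu)\,\big\langle|\kappa\rangle,\Phi'|\nu\rangle\big\rangle=\mathsf N(\kappa,\nu)\,\mathsf N(\kappa^{+\epsilon},\nu),$$
where $\kappa^{+\epsilon}$ denotes $\kappa$ viewed as a $(b+\epsilon)$-partition. The identity $S(x)=S(\epsilon-x)$ gives $\mathsf N(\kappa^{+\epsilon},\nu)=\mathsf N(\nu,\kappa)$. The second equality in (3.7) holds because (1.2) is multiplicative in each argument. $\square$

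**3.4.** For the other end of the affine quiver, apply $\dagger$ to the above, with $(c,c')$ in place of $(b,b')$. The graded dual $L^*$ is a submodule of $M(c,(c-\epsilon)^{\rm op})$, and $B$ becomes a vector $\bar B\in\widehat{L^*}$. We write $\bar B^\circ$ for its $W(\mathfrak{sl}_N)$ part.

The transpose of (3.2) has $-\delta_m$ in place of $\delta_m$. This is the residue theorem for the same two twist fields, seen from the other side of the unit circle. By (2.11) and (3.7), the vertex operator $\Phi^\dagger:L^*\to\widehat M(c,c')$ satisfies:
$$\Phi^\dagger z^d\bar B=\sum_{\kappa',\nu'}\frac{z^{2|\kappa'|}}{\mathsf N_{\kappa'}\mathsf N_{\nu'}}|\kappa',\nu'\rangle.\tag{3.9}$$

Let $\Phi_1$ be the operator of Theorem 3.6, and in the affine case let $\Phi_n=\Phi^\dagger$. All the other $\Phi_j:M(a^j)\to\widehat M(a^{j-1})$ are given by (2.19). Their factors $V_j$ in (2.15) define the blocks (1.5), as power series in $w_1,\ w_2/w_1,\dots,w_n/w_{n-1},\ p/w_n$. Every module along which we sew is irreducible.

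**Proof of Theorem 1.6.** In the finite case, consider:
$$B\,w_1^d\,\Phi_1\Big(\frac{w_2}{w_1}\Big)^d\Phi_2\cdots\Big(\frac{w_n}{w_{n-1}}\Big)^d\Phi_n|0\rangle.\tag{3.10}$$
In the affine case, replace $|0\rangle$ by $(p/w_n)^d\bar B$. We evaluate this expression in two ways.

First insert the bases $|\lambda_1\rangle,\dots,|\lambda_{n-1}\rangle$. By (2.19), the operator $\Phi_{j+1}$ contributes $\mathsf N(\lambda_j,\lambda_{j+1})/\mathsf N_{\lambda_j}$. By (3.7), the left end replaces $1/\mathsf N_{\lambda_1}$ with $w_1^{2|\kappa|}/\mathsf N_\kappa\mathsf N_\nu$. In the affine case, the right end is given by (3.9) with $z=p/w_n$. After the substitution (1.7), the result is (1.3) or (1.4).

On the other hand, (2.15) and (3.4) express (3.10) as $\mathcal F$ times a matrix coefficient in $H$. Normal ordering the exponentials (2.15) gives the terms $\beta_i\alpha_j$ of (1.8). The rest is a product over $m$ of the Gaussian identity:
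$$\langle0|e^{A^2/2+gA}\,e^{uA^*}e^{vA}\,P^{A^*A}\,e^{A^{*2}/2+gA^*}|0\rangle=\frac1{\sqrt{1-P^2}}\exp\Big(\frac{\xi^2+2P\xi\zeta+\zeta^2}{2(1-P^2)}-g^2\Big),$$
where $[A,A^*]=1$, $\xi=g+u$ and $\zeta=g+Pv$. Taking $A=J_m/\sqrt{Nm\hbar}$ and $P=p^m$ yields (1.8), with $p=0$ in the finite case. $\square$

**Remark 3.11.** For $n=2$, the sum (1.3) is a product of two $U(r)$ partition functions with $2r$ flavors. So, up to an elementary factor, the twisted five-point block $\mathcal F_{D_2}$ of $W(\mathfrak{sl}_{2r})$ is a product of two four-point blocks of $W(\mathfrak{sl}_r)$, with cross-ratios $w_1w_2$ and $w_2/w_1$.

**Remark 3.12.** The three-point block $B^\circ$ is singled out by the Ward identities (3.2) of the bosons. We neither prove nor use that the Ward identities of the $W$-algebra alone determine it.

## 4. The proof of the fixed point formulas

**4.1.** Let $\eta=-\hbar/\epsilon$. The operators $G_\pm=J_{\pm1}+\eta y^{\pm1}$ commute with each factor of (2.1). Hence:
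$$(T^+)^{-1}G_\pm T^+\cdot Y=Y\cdot T^-G_\pm(T^-)^{-1}.$$
For $G_+$, the left side involves only the powers $y^{\ge0}$ and the right side only $y^{\le1}$. For $G_-$, the corresponding ranges are $y^{\ge-1}$ and $y^{\le0}$. So each identity has just two terms, and comparing them gives:
$$T^-G_+=(Y^{-1}J_1Y+\eta y)\,T^-,\qquad G_-T^+=T^+(YJ_{-1}Y^{-1}+\eta y^{-1}),\tag{4.1}$$
$$\begin{aligned}Y(x)^{-1}J_1Y(x)&=J_1+\eta\big(f(x+\epsilon)-f(x)\big),\\ Y(x)J_{-1}Y(x)^{-1}&=J_{-1}+\eta\big(e(x)-e(x-\epsilon)\big),\end{aligned}\tag{4.2}$$
$$[J_1,e(x)]=\eta\big(Y(x+\epsilon)Y(x)^{-1}-1\big).\tag{4.3}$$
We will also use two immediate consequences of (1.2):
$$\mathsf N(\lambda'+s',\lambda)=Y_\lambda(s')\,\mathsf N(\lambda',\lambda),\qquad\mathsf N(\lambda',\lambda+s)=Y_{\lambda'}(s+\epsilon)\,\mathsf N(\lambda',\lambda).\tag{4.4}$$

**4.2. Proof of Proposition 2.9.** The $Y_\lambda$ are distinct, so $M(a)$ is multiplicity free over the algebra generated by the coefficients of $Y(x)$.

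Move the $k$-th factor to the first place by (2.3). Proposition 2.5 then gives an invariant subspace with spectrum $\{Y_\lambda:|\lambda^k|\le m\}$. Moving it to the last place gives one with spectrum $\{Y_\lambda:|\lambda^k|\ge m\}$. By intersecting these, we split $M(a)$ into invariant summands on which all the $|\lambda^k|$ are fixed. Each summand is isomorphic to the corresponding piece of the associated graded space, where $Y(x)$ is diagonal by Theorem 2.6. So there is an eigenbasis $|\lambda\rangle$, unique up to scaling.

With the $k$-th factor last, we see that $J_{-1}$ cannot decrease $|\lambda^k|$. Hence it increases exactly one $|\lambda^k|$, by one. With that factor first, this component is induced by $J^k_{-1}$ on the associated graded space. By the Pieri rule for Jack functions [M, Ch. VI], it adds one box. In the same way, $J_1$ removes one box.

Thus (2.10) holds with some coefficients $E'$ and $F'$. Now
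$$S(x)-1=\eta\Big(\frac1{x-\epsilon}-\frac1x\Big),$$
and $e$, $f$ vanish at infinity. So (4.2) gives:
$$e(x)|\lambda\rangle=-\sum_s\frac{E'_{\lambda,s}}{x-s}|\lambda+s\rangle,\qquad f(x)|\lambda\rangle=-\sum_t\frac{F'_{\lambda-t,t}}{x-t-\epsilon}|\lambda-t\rangle.\tag{4.5}$$
Substitute this in (4.3). For distinct addable boxes $s,t$ of $\lambda$, the diagonal and off-diagonal entries give respectively:
$$E'_{\lambda,s}F'_{\lambda,s}=E_{\lambda,s}F_{\lambda,s},\qquad F'_{\lambda+s,t}E'_{\lambda+t,s}=E'_{\lambda,s}F'_{\lambda,t}.$$
The scalars (2.8) also satisfy the second relation, since $S(t+\epsilon-s)=S(s-t)$. So the ratios $g=E'/E=F/F'$ obey
$$g_{\lambda,s}\,g_{\lambda+s,t}=g_{\lambda,t}\,g_{\lambda+t,s}.$$
Their product along a chain from $\varnothing$ to $\lambda$ is therefore independent of the chain. Rescaling $|\lambda\rangle$ by this product yields (2.10). These formulas determine the basis, so the isomorphisms (2.3) preserve it.

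Since $Y$ is self-adjoint, the basis is orthogonal. Since $J_1$ is adjoint to $J_{-1}$, adding a box $s$ multiplies $\langle\lambda,\lambda\rangle$ by $F_{\lambda,s}/E_{\lambda,s}$. By (4.4) with $a'=a+u$, it multiplies $\mathsf N_\lambda$ by:
$$\lim_{u\to0}Y_\lambda(s+u)\,Y_{\lambda+s}(s+\epsilon-u)=\frac{F_{\lambda,s}}{E_{\lambda,s}}.\tag{4.6}$$
This proves (2.11).

By Proposition 2.5, formula (2.12) holds with some leading coefficient $\rho_{\kappa,\nu}$. Apply $J_1$ to $|\varnothing,\nu+t\rangle$ and $J_{-1}$ to $|\kappa,\nu\rangle$, and compare the leading terms. We get:
$$\rho_{\varnothing,\nu+t}=\prod_i(t+\epsilon-b_i)\cdot\rho_{\varnothing,\nu},\qquad\rho_{\kappa+s,\nu}=Y_\nu(s)\,\rho_{\kappa,\nu}.$$
Then (4.4) shows that $\rho_{\kappa,\nu}=\mathsf N(\kappa,\nu)$. $\square$

**4.3. Proof of Proposition 2.18.** Define $\Phi$ by (2.19). By (4.4) and (4.6), its matrix coefficients satisfy:
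$$\Phi_{\lambda',\lambda+s}=Y_{\lambda'}(s+\epsilon)\,\Phi_{\lambda',\lambda},\qquad F_{\lambda',s'}\,\Phi_{\lambda'+s',\lambda}=E_{\lambda',s'}\,Y_\lambda(s')\,\Phi_{\lambda',\lambda}.$$
The functions $Y_\lambda(x)/Y_{\lambda'}(x)$ and $Y_{\lambda'}(x+\epsilon)/Y_\lambda(x)$ tend to $1$ at infinity, and their poles are simple. Expanding them in partial fractions, and using (2.8) and (4.5), we obtain:
$$\begin{aligned}A^-(x)&:=Y(x)^{-1}\Phi\, Y(x)=\Phi+\Phi f(x)-f(x+\epsilon)\Phi,\\A^+(x)&:=Y(x+\epsilon)\,\Phi\, Y(x)^{-1}=\Phi-\Phi e(x)+e(x)\Phi.\end{aligned}\tag{4.7}$$
The coefficients of $1/x$ show that $[J_{\pm1},\Phi]=k_\pm\Phi$ for certain scalars $k_\pm$.

We claim that:
$$T^-(1-y)\Phi=\big(A^-(\theta)-y\Phi\big)T^-,\qquad\Phi(1-y)T^+=T^+\big(\Phi-yA^+(\theta)\big).\tag{4.8}$$
Since $Y(A^--y\Phi)=(\Phi-yA^+)Y$, these identities imply (2.14):
$$\mathcal D(1-y)\Phi=T^+Y(A^--y\Phi)T^-=T^+(\Phi-yA^+)YT^-=\Phi(1-y)\mathcal D.$$

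To prove the first identity in (4.8), put $\widetilde G=Y^{-1}J_1Y+\eta y$. Then:
$$\widetilde G\,(A^--y\Phi)=(A^--y\Phi)(\widetilde G+k_+).$$
Indeed, the coefficients of $y^2$ are equal, and those of $y^0$ agree because $[J_1,\Phi]=k_+\Phi$. By (4.2), the equality of the coefficients of $y^1$ is the difference between the first line of (4.7) at $x$ and at $x+\epsilon$.

Together with (4.1), this shows that both sides of the first identity in (4.8) solve the equation
$$\widetilde GX=X(G_++k_+).$$
Their difference is thus a solution $X=\sum_{j\le1}y^jX_j(\theta)$, where the matrix coefficients of each $X_j(x)$ are rational and vanish at infinity. If $j$ is maximal with $X_j\ne0$, the coefficient of $y^{j+1}$ in the equation reads $X_j(x)=X_j(x+\epsilon)$. This forces $X_j=0$, a contradiction.

For the second identity, put $\widetilde G=YJ_{-1}Y^{-1}+\eta y^{-1}$. The second lines of (4.2) and (4.7), the latter at $x$ and at $x-\epsilon$, give
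$$\widetilde G\,(\Phi-yA^+)=(\Phi-yA^+)(\widetilde G+k_-).$$
So both sides solve $G_-X=X(\widetilde G+k_-)$. The same periodicity argument, applied to the lowest power of $y$ in their difference, shows that they are equal. $\square$

## References

[AFLT] V. Alba, V. Fateev, A. Litvinov, G. Tarnopolskiy, *On combinatorial expansion of the conformal blocks arising from AGT conjecture*, Lett. Math. Phys. 98 (2011).

[AGT] L. Alday, D. Gaiotto, Y. Tachikawa, *Liouville correlation functions from four-dimensional gauge theories*, Lett. Math. Phys. 91 (2010).

[BFMZ] J.-E. Bourgine, M. Fukuda, Y. Matsuo, R.-D. Zhu, *Reflection states in Ding–Iohara–Miki algebra and brane-web for D-type quiver*, JHEP 12 (2017) 015.

[CDT] O. Chacaltana, J. Distler, Y. Tachikawa, *Gaiotto duality for the twisted $A_{2N-1}$ series*, arXiv:1212.3952.

[CO] E. Carlsson, A. Okounkov, *Exts and vertex operators*, Duke Math. J. 161 (2012).

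[FL] V. Fateev, A. Litvinov, *Integrable structure, W-symmetry and AGT relation*, JHEP 01 (2012) 051.

[FOS] M. Fukuda, Y. Ohkubo, J. Shiraishi, *Generalized Macdonald functions on Fock tensor spaces and duality formula for changing preferred direction*, Comm. Math. Phys. 380 (2020).

[FS] E. Frenkel, M. Szczesny, *Twisted modules over vertex algebras on algebraic curves*, Adv. Math. 187 (2004).

[HKS] L. Hollands, C. Keller, J. Song, *From SO/Sp instantons to W-algebra blocks*, arXiv:1012.4468.

[K] A. Kapustin, *$D_n$ quivers from branes*, JHEP 12 (1998) 015.

[KP] T. Kimura, V. Pestun, *Quiver W-algebras*, Lett. Math. Phys. 108 (2018).

[M] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford (1995).

[MM] R. Mickler, A. Moll, *Spectral theory of the Nazarov–Sklyanin Lax operator*, SIGMA 19 (2023) 063.

[MO] D. Maulik, A. Okounkov, *Quantum groups and quantum cohomology*, Astérisque 408 (2019).

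[N] N. Nekrasov, *Seiberg–Witten prepotential from instanton counting*, Adv. Theor. Math. Phys. 7 (2003).

[Ne1] A. Neguț, *Affine Laumon spaces and integrable systems*, arXiv:1112.1756.

[Ne2] A. Neguț, *The $q$-AGT-W relations via shuffle algebras*, Comm. Math. Phys. 358 (2018).

[NP] N. Nekrasov, V. Pestun, *Seiberg–Witten geometry of four-dimensional $\mathcal N=2$ quiver gauge theories*, arXiv:1211.2240.

[NS] M. Nazarov, E. Sklyanin, *Integrable hierarchy of the quantum Benjamin–Ono equation*, SIGMA 9 (2013) 078.

[W] N. Wyllard, *$A_{N-1}$ conformal Toda field theory correlation functions from conformal $\mathcal N=2$ $SU(N)$ quiver gauge theories*, JHEP 11 (2009) 002.
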